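# Short proofs of the elastic distance formula and of the existence of optimal reparametrizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Charon, Klassen, Kurtek, Needham and Pierron showed that the square root velocity transform simplifies every elastic metric $G^{a,b}$ on open curves in $\mathbb R^d$, and computed the geodesic distance. We give a short, self-contained proof. One explicit family of smooth paths, whose energy is computed exactly, handles all $a,b>0$. It also gives the global distance in the plane. We then reprove their theorem on optimal reparametrizations without the Trouvé–Younes theory, and sharpen it: optimal matchings exist for all absolutely continuous curves if and only if $a\le b$.

## 1. The main theorem

Fix $a,b>0$ and $d\ge2$, and put $\lambda=a/(2b)$ and $I=[0,1]$. Let $\mathcal I$ be the space of smooth immersions $c:I\to\mathbb R^d$ with $c(0)=0$. The elastic metric is
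$$G^{a,b}_c(h,h)=\int_I\frac{b^2|(h')^\top|^2+a^2|(h')^\perp|^2}{|c'|}\,du,$$
where $\top$ and $\perp$ denote the components parallel and orthogonal to $c'$. Its geodesic distance, $\operatorname{dist}$, is the infimum of the lengths of smooth paths in $\mathcal I$.

Give $\mathcal Q=C^\infty(I,\mathbb R^d\setminus\{0\})$ the Riemannian metric
$$H_q(w,w)=\int_I|w|_q^2\,du,\qquad |w|_q^2=|w^\top|^2+\lambda^2|w^\perp|^2,$$
with components now taken relative to $q$. The square root velocity transform is $R(c)=c'/\sqrt{|c'|}$.

For curves $c_0,c_1$ of lengths $\ell_0,\ell_1$, write $q_j=R(c_j)=r_jv_j$ with $r_j=|q_j|$. Let $\theta(u)\in[0,\pi]$ be the angle between $v_0(u)$ and $v_1(u)$. For a function $\beta\ge0$ on $I$, put
$$D(\beta)=\big\|r_0-r_1e^{i\min(\beta,\pi)}\big\|_{L^2}
=\Big(\ell_0+\ell_1-2\int_I\sqrt{|c_0'||c_1'|}\,\cos\min(\beta,\pi)\,du\Big)^{1/2}.$$

**Theorem 1.**

1. $R$ is an isometry from $(\mathcal I,G^{a,b})$ onto $(\mathcal Q,4b^2H)$.
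2. If $d\ge3$, or if $\theta<\pi$ everywhere, then
$$\operatorname{dist}(c_0,c_1)=2b\,D(\lambda\theta).\tag{1}$$
In particular, for every $d\ge2$, the formula holds with the untruncated factor $\cos(\lambda\theta)$ on the neighbourhood $\{c_1:\max\theta<\min(\pi,\pi/\lambda)\}$ of $c_0$.
3. If $d=2$, write $v_1=e^{i\psi}v_0$ with $\psi:I\to\mathbb R$ smooth. Then
$$\operatorname{dist}(c_0,c_1)=2b\min_{k\in\mathbb Z}D\big(\lambda|\psi+2\pi k|\big).$$

Parts 1 and 2 are the main theorem of Bauer et al. [1, Theorem 2.1], at full strength. Part 3 is an addition.

### Previous results

The case $\lambda=1$ is due to Srivastava, Klassen, Joshi and Jermyn [8]; see also Bruveris [3]. For plane curves, simplifying transforms were found for $a=b$ in [12], for $a\le2b$ in [2], and locally for all $a,b$ in [7]. Younes [11] treated unit-length curves with measurable tangents for $\lambda\le1$, by moving tangents along great circles and reducing to a planar problem. Su [9] recently proved an analogous integral formula for a related metric on one-forms, and showed that it can fail in codimension one.

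The only earlier proof I know for all $a,b,d$ is [1, Appendix B]. Its distance computation has three stages:

- It determines the completion of $(\mathbb R^d\setminus\{0\},|\cdot|_q)$, using sector isometries in two cases and a reduction to totally geodesic planes.
- It invokes a theorem on geodesics in mapping spaces [4].
- It asserts, without a construction, that for $d\ge3$ the resulting paths can be smoothly perturbed off the origin.

The last stage needs care. For $\lambda>1$, the pointwise minimizers can pass through the origin for a whole interval of values of $u$. For $\lambda<1$, they can jump where the tangents are opposite.

### What is new

The proof below needs none of these stages. Its lower bound is the classical unrolling of a cone [5, §3.6]. Its upper bound uses great circles and planar chords, as in [11]. The new point is to let the chord subtend a *free* angle $\alpha\in(0,\pi)$ instead of $\lambda\theta$. The path is then automatically smooth and avoids the origin, and identity (3) gives its energy exactly.

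Section 2 is the whole proof of Theorem 1. Section 3 treats the other principal theorem of [1], on optimal reparametrizations.

## 2. Proof of Theorem 1

Dots denote derivatives in the path parameter $t\in[0,1]$. Let $\delta$ be the geodesic distance of $H$.

**Step 1: the isometry.** The map $R$ has the smooth inverse $q\mapsto\int_0^{\,\cdot}|q|q$. Along a path write $q=rv$ with $r>0$ and $|v|=1$, so that $c'=r^2v$. Then $\dot v\perp v$, and
$$\dot q=\dot rv+r\dot v,\qquad \dot c'=2r\dot rv+r^2\dot v.$$
Hence
$$|\dot q|_q^2=\dot r^2+\lambda^2r^2|\dot v|^2,\qquad
G^{a,b}_c(\dot c,\dot c)=\int_I\big(4b^2\dot r^2+a^2r^2|\dot v|^2\big)\,du=4b^2H_q(\dot q,\dot q).\tag{2}$$
This proves part 1, and $\operatorname{dist}(c_0,c_1)=2b\,\delta(q_0,q_1)$.

**Step 2: the lower bound.** *Let $\beta\ge0$ be continuous. If a path from $q_0$ to $q_1$ satisfies $\lambda\int_0^1|\dot v|\,dt\ge\beta(u)$ for every $u$, then its length is at least $D(\beta)$.*

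Fix $u$ and consider the Lipschitz plane curve
$$z(t)=r(t)\exp\Big(i\min\Big(\lambda\int_0^t|\dot v|,\ \beta,\ \pi\Big)\Big).$$
It runs from $r_0$ to $r_1e^{i\min(\beta,\pi)}$, and $|\dot z|\le|\dot q|_q$ a.e. by (2). Thus
$$\big|r_0-r_1e^{i\min(\beta,\pi)}\big|\le\int_0^1|\dot q|_q\,dt.$$
Take $L^2$ norms in $u$ and apply Minkowski's integral inequality.

**Step 3: the upper bound.** *Let $V:[0,1]\times I\to S^{d-1}$ be smooth, with $V(0,\cdot)=v_0$, $V(1,\cdot)=v_1$ and $\lambda|\partial_sV(s,u)|=\beta(u)$. Then $\delta(q_0,q_1)\le D(\beta)$.*

Take any smooth $\alpha:I\to(0,\pi)$. Write the chord from $r_0$ to $r_1e^{i\alpha}$ in polar form:
$$z=(1-t)r_0+t\,r_1e^{i\alpha}=r\,e^{i\alpha s},\qquad 0\le s\le1.$$
The chord misses $(-\infty,0]$. So $r>0$ and $s$ are smooth in $(t,u)$, and $s$ runs from $0$ to $1$. Therefore $q=r\,V(s,u)$ is a smooth path in $\mathcal Q$ from $q_0$ to $q_1$. By (2),
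$$|\dot q|_q^2=\dot r^2+\beta^2r^2\dot s^2=|\dot z|^2+(\beta^2-\alpha^2)\,r^2\dot s^2.$$
The angular momentum $\alpha r^2\dot s=\operatorname{Im}(\bar z\dot z)=r_0r_1\sin\alpha$ does not depend on $t$. Since $\int_0^1\dot s\,dt=1$, we obtain
$$\int_0^1|\dot q|_q^2\,dt=\big|r_0-r_1e^{i\alpha}\big|^2+r_0r_1(\beta^2-\alpha^2)\frac{\sin\alpha}{\alpha}.\tag{3}$$

Let $\alpha$ tend uniformly to the continuous function $\min(\beta,\pi)$. The last term of (3) stays bounded and tends to $0$, because at each $u$ either $\alpha\to\beta$ or $\alpha\to\pi$. So the energy $\iint|\dot q|_q^2\,dt\,du$ tends to $D(\beta)^2$. Squared length is at most energy, which proves the claim.

**Step 4: proof of part 2.** Every spherical path from $v_0(u)$ to $v_1(u)$ has length at least $\theta(u)$. So Step 2 gives $\delta\ge D(\lambda\theta)$.

If $\theta<\pi$ everywhere, let $V(\cdot,u)$ be the shortest constant-speed arc from $v_0(u)$ to $v_1(u)$. This arc depends smoothly on its endpoints as long as they are not antipodal. Step 3 then gives $\delta\le D(\lambda\theta)$.

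Now let $d\ge3$ and let $q_0,q_1$ be arbitrary. The set
$$\{-q_1(u)-\tau q_0(u):u\in I,\ \tau\ge0\}$$
is a smooth image of a planar region, so it is null in $\mathbb R^d$. For a constant vector $w$ outside it, $q_1+w$ is nowhere zero and nowhere opposite to $q_0$. So the formula $\delta=D(\lambda\theta)$ holds for the pair $(q_0,q_1+w)$.

Let $w\to0$ outside this null set. The straight path gives $\delta(q_1,q_1+w)\le\max(1,\lambda)|w|$ for small $w$, and the moduli and angles converge uniformly. Hence the formula holds for $(q_0,q_1)$.

**Step 5: proof of part 3.** For each $k$, Step 3 with $V=e^{is(\psi+2\pi k)}v_0$ gives $\delta\le D(\lambda|\psi+2\pi k|)$.

Conversely, along any path we can write $v=e^{i\Psi}v_0$, with $\Psi$ smooth in $(t,u)$ and $\Psi(0,\cdot)=0$. By continuity, $\Psi(1,\cdot)=\psi+2\pi k$ for a single integer $k$. Step 2 then applies with $\beta=\lambda|\psi+2\pi k|$. The minimum over $k$ exists because all large $|k|$ give the same value. ∎

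**The completion.** Let $AC_0$ be the space of absolutely continuous curves starting at $0$. With $R(c)=0$ where $c'=0$, the map $R:AC_0\to L^2(I,\mathbb R^d)$ is a bijection.

Apply Theorem 1 to constant functions in dimension $\max(d,3)$, and compare with the case $\lambda=1$. This shows that
$$\rho(p,q)=\big||p|-|q|e^{i\min(\lambda\angle(p,q),\pi)}\big|$$
is a metric lying between $\min(1,\lambda)|p-q|$ and $\max(1,\lambda)|p-q|$. By continuity this holds on all of $\mathbb R^d$. Also $\mathcal Q$ is dense in $L^2$, since adding a generic small constant removes the zeros of a smooth function.

So the right side of (1) is a complete metric on $AC_0$ in which $\mathcal I$ is dense. This recovers [1, Corollary 2.1]. From now on, as in [1], $\operatorname{dist}$ denotes this metric on $AC_0$, for every $d\ge2$.

## 3. Optimal reparametrizations

### 3.1 Statement

We use three classes of reparametrizations:

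- $\bar\Gamma$ consists of the nondecreasing absolutely continuous surjections $I\to I$.
- $\Gamma\subset\bar\Gamma$ is the group of those with a.e. positive derivative.
- $\mathcal D^*$ consists of the nondecreasing left-continuous maps $\phi:I\to I$ with $\phi(0)=0$.

For $x\in\bar\Gamma$ we use the standard chain rule and the substitution rule $\int h(x)x'=\int h$. In particular, $x'=0$ a.e. on the preimage of a null set.

A *matching* is a pair $(x,y)\in\bar\Gamma^2$. Given $c_0,c_1\in AC_0$, choose Borel representatives of $q_j=R(c_j)$ and put
$$F(p,q)=|p||q|\cos\min(\lambda\angle(p,q),\pi),\qquad f(\xi,\eta)=F(q_0(\xi),q_1(\eta)).$$
The function $f^+=\max(f,0)$ is called $f_{a,b}$ in [1]. Define
$$J(x,y)=\int_If(x,y)\sqrt{x'y'}\,dt,\qquad J^+(x,y)=\int_If^+(x,y)\sqrt{x'y'}\,dt.$$
Since $R(c\circ x)=(R(c)\circ x)\sqrt{x'}$, formula (1) gives
$$\operatorname{dist}(c_0\circ x,c_1\circ y)^2=4b^2\big(\ell_0+\ell_1-2J(x,y)\big).$$
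So the distance between the unparametrized curves is $2b\sqrt{\ell_0+\ell_1-2\sup J}$. We call a matching *optimal* if it maximizes $J$.

**Theorem 2.** Let $c_0,c_1\in AC_0$.

1. We have
$$\sup_{\gamma\in\Gamma}J(\mathrm{id},\gamma)=\sup J=\max J^+=\sup_{\phi\in\mathcal D^*}\int_If^+(\xi,\phi(\xi))\sqrt{\phi'(\xi)}\,d\xi.$$
2. An optimal matching exists if $a\le b$, or if both curves are $C^1$ off a finite set.
3. If $a<b$ and $c_0',c_1'\ne0$ a.e., there is an optimal matching $(\mathrm{id},\gamma)$ with $\gamma\in\Gamma$. If moreover $c_0',c_1'$ are Lipschitz and nowhere zero, then $\gamma$ is a $C^1$ diffeomorphism.
4. If $a>b$, there are two unit-speed Lipschitz plane curves with no optimal matching.

For $\lambda=1$, existence was proved in [6] when one curve is piecewise linear. Bruveris [3] proved it for $C^1$ curves and gave a Lipschitz counterexample. For general $a,b$, [1, Theorem 3.1] treats piecewise $C^1$ curves, citing the existence and regularity theorems of Trouvé and Younes [10].

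Theorem 2 extends that result to rougher curves. It also answers the first question of [1, Remark 3.1]: for $a<b$, there is no pair of curves without an optimal matching. It departs from the printed statement of [1, Theorem 3.1] in two places, where that statement needs correction.

- Nonexistence is stated there for $a\ge b$ but argued only for $a>b$. By part 2, it is false for $a=b$.
- The proof there for $a<b$ uses a positive lower bound on $f$, so it tacitly assumes nonvanishing speed. Some such assumption is necessary. Let $e$ be a unit vector, $c_1(u)=ue$ and $c_0(u)=g(u)e$ with $g\in\bar\Gamma$. The only optimal $\gamma$ is $g$. For $g=\max(2u-1,0)^2$ it is not a homeomorphism, and for $g=u^2$ it is not a diffeomorphism.

The corner construction in Step B and the use of a fat Cantor set in §3.4 come from [3] and [1]. Compactness of Lipschitz matchings is also used in [3]. The infimum in Step A is the classical variational formula for the Hellinger affinity.

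### 3.2 Proof of parts 1 and 2

We begin with two reductions.

*Normalization.* Let $P$ be the set of matchings with $x(t)+y(t)=2t$. Their components are 2-Lipschitz, so $P$ is compact in the uniform topology. Every matching equals $(X\circ\tau,Y\circ\tau)$ with $\tau=(x+y)/2$ and $(X,Y)\in P$, because the increments of $x$ and $y$ are at most twice those of $\tau$. By substitution, $J$ and $J^+$ take the same values at $(x,y)$ as at $(X,Y)$.

*Approximation.* For $|q|=1$, the function $F(\cdot,q)$ is the 1-homogeneous extension of a Lipschitz function on the sphere. Hence $|F(p,q)-F(\tilde p,q)|\le C|p-\tilde p||q|$ for all $p,\tilde p,q$, with $C=C(\lambda)$, and $F$ is symmetric. By Cauchy–Schwarz and substitution, replacing $(q_0,q_1)$ by $(\tilde q_0,\tilde q_1)$ changes $J$ and $J^+$ by at most
$$C\big(\|q_0-\tilde q_0\|_2\|q_1\|_2+\|\tilde q_0\|_2\|q_1-\tilde q_1\|_2\big).\tag{4}$$
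This bound is uniform over all matchings.

**Step A: $J^+$ attains its maximum.** Suppose first that $q_0,q_1$ are continuous. On $P$,
$$J^+(x,y)=\inf_m\ \frac12\int_If^+(x,y)\Big(mx'+\frac{y'}m\Big)dt,$$
where $m>0$ ranges over measurable functions with $m$ and $1/m$ bounded. The AM–GM inequality gives "$\le$". Taking $m=\sqrt{(y'+\varepsilon)/(x'+\varepsilon)}$ and letting $\varepsilon\to0$ gives "$\ge$".

For fixed $m$ the integral is continuous on $P$, because uniform convergence in $P$ implies weak-$*$ convergence of the derivatives in $L^\infty$. So $J^+$ is upper semicontinuous. Uniform limits preserve upper semicontinuity, so by (4) this holds for all $q_0,q_1\in L^2$. Compactness of $P$ gives a maximizer.

If $a\le b$, then $\lambda\pi\le\pi/2$. So $f\ge0$ and $J=J^+$, which proves the first case of part 2.

**Step B: removing the negative part.** Suppose $q_0,q_1$ are continuous off a finite set $S$, and let $(x,y)$ maximize $J^+$. The set
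$$N=\{t\in(0,1):x(t),y(t)\notin S,\ f(x(t),y(t))<0\}$$
is open. On each component of $N$, replace the path by a corner with the same endpoints: first $x$ moves linearly while $y$ rests, then $y$ moves linearly while $x$ rests.

This only redistributes the integrals of $x'$ and $y'$ within each component, so the result $(\tilde x,\tilde y)$ is a matching. On $N$ we have $\tilde x'\tilde y'=0$ a.e. Off $N$ the integrand is unchanged a.e. It is nonnegative a.e. there, since $x'y'=0$ a.e. where $x$ or $y$ lies in $S$. Thus
$$J(\tilde x,\tilde y)=J^+(x,y)=\max J^+\ge\sup J.$$
This proves the second case of part 2. By (4), the equality $\sup J=\max J^+$ extends to all curves.

**Step C: the other two suprema.** Suppose $q_0,q_1$ are continuous. Given $(x,y)\in P$, put $x_\varepsilon=(1-\varepsilon)x+\varepsilon\,\mathrm{id}\in\Gamma$, and define $y_\varepsilon$ likewise. By substitution and dominated convergence,
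$$J(\mathrm{id},y_\varepsilon\circ x_\varepsilon^{-1})=J(x_\varepsilon,y_\varepsilon)\to J(x,y).$$
So $\sup_\Gamma J(\mathrm{id},\cdot)=\sup J$. By (4), this holds for all curves.

Since $\Gamma\subset\mathcal D^*$ and $f\le f^+$, the supremum over $\mathcal D^*$ is at least this value. Conversely, take $\phi\in\mathcal D^*$. Complete its graph by vertical segments to a path from $(0,0)$ to $(1,1)$, and parametrize it by half the sum of the coordinates. This gives $(x,y)\in P$.

For a.e. $t$ with $x'(t)>0$, the monotone function $\phi$ is differentiable at $x(t)$. At such $t$ we have $y=\phi(x)$ and $y'=\phi'(x)x'$. Substitution gives
$$\int_If^+(\xi,\phi)\sqrt{\phi'}\,d\xi=J^+(x,y),\tag{5}$$
and the same identity holds for $f$ and $J$. This completes part 1. ∎

### 3.3 Proof of part 3

**Existence in $\Gamma$.** Since $c_j'\ne0$ a.e., normalized arc length belongs to $\Gamma$. So we may assume that both curves have constant speed. Then $\kappa M\le f\le M$, where $M=\sqrt{\ell_0\ell_1}$ and $\kappa=\cos(\lambda\pi)>0$.

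Let $(x,y)\in P$ be optimal and let $Z=\{x'=0\}$, so that $y'=2$ on $Z$. Let $\Delta x,\Delta y$ be the increments over a nondegenerate interval $T\subset I$. Replacing the path on $T$ by its chord cannot increase $J$. This gives the middle inequality below, and Cauchy–Schwarz gives the last:
$$2\kappa^2\,\Delta x\,|T\cap Z|\le\kappa^2\,\Delta x\,\Delta y\le\Big(\int_T\sqrt{x'y'}\Big)^2\le2\,\Delta x\,|T\setminus Z|.$$

So the ratio $|T\cap Z|/|T|$ equals $1$ if $\Delta x=0$, and is at most $1/(1+\kappa^2)$ otherwise. The ratio is continuous in the endpoints of $T$, and $\Delta x=1$ for $T=I$. By connectedness it is always at most $1/(1+\kappa^2)$. Lebesgue's density theorem now gives $|Z|=0$.

Thus $x\in\Gamma$, and by symmetry $y\in\Gamma$. Take $\gamma=y\circ x^{-1}$.

**Regularity.** Return to the original parametrizations, with $c_0',c_1'$ Lipschitz and nowhere zero. Then $f$ is positive and Lipschitz, say with constant $L$. Put $p(t)=f(t,\gamma(t))\sqrt{\gamma'(t)}$, which lies in $L^2$.

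For $h\in C_c^\infty(0,1)$ and small $\varepsilon$ of either sign, optimality gives
$$0\ge J(\mathrm{id}+\varepsilon h,\gamma)-J(\mathrm{id},\gamma)\ge\frac\varepsilon2\int_Iph'-L|\varepsilon|\int_I|h|\sqrt{\gamma'}-O(\varepsilon^2).$$
Hence $|\int ph'|\le2L\|h\|_2$. So $p\in H^1(0,1)$, and $p$ has a continuous representative on $I$. Since $\gamma$ is absolutely continuous and $\gamma'=p^2/f(t,\gamma)^2$ a.e., we get $\gamma\in C^1(I)$. Exchanging the two curves gives $\gamma^{-1}\in C^1(I)$. ∎

### 3.4 Proof of part 4

Since $a>b$, the angle $\theta_*=\pi/(2\lambda)$ is less than $\pi$. For unit vectors, $F$ is positive at angles below $\theta_*$ and negative at angles above it. Put $\omega=\max(\theta_*,\pi/2)$, so that
$$0\le2\omega-\pi<\theta_*\le\omega<\pi.$$

Let $B\subset I$ be closed, nowhere dense and of positive measure, and let $A=I\setminus B$. Define unit-speed curves in $\mathbb C\subset\mathbb R^d$ by
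$$c_0'=e^{i(\pi-\omega)}\mathbf 1_A+\mathbf 1_B,\qquad c_1'=e^{i\omega}\mathbf 1_A-\mathbf 1_B.$$
The angle between the tangents is $2\omega-\pi$ on $A\times A$, is $\pi$ on $B\times B$, and is $\omega$ elsewhere. So $f$ equals a constant $k>0$ on $A\times A$, is negative on $B\times B$, and is nonpositive elsewhere. By Cauchy–Schwarz,
$$J(x,y)\le J^+(x,y)=k\int_I\sqrt{\mathbf 1_A(x)x'}\,\sqrt{\mathbf 1_A(y)y'}\,dt\le k|A|=J^+(\mathrm{id},\mathrm{id}).$$
Part 1 now gives $\sup J=k|A|$.

An optimal matching would give equality in Cauchy–Schwarz, so $\mathbf 1_A(x)x'=\mathbf 1_A(y)y'$ a.e. Integrating gives $|A\cap[0,x(t)]|=|A\cap[0,y(t)]|$ for all $t$. Since $A$ is open and dense, $x=y$. But
$$J(x,x)=k|A|+\int_Bf(\xi,\xi)\,d\xi<k|A|,$$
a contradiction. By (5) for $f$ and $J$, no $\phi\in\mathcal D^*$ attains the supremum of the signed functional either. ∎
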